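\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\dash}{\text{ --- }}
\newcommand{\iR}{\hat{\mathcal R}}
\newcommand{\I}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bd}{\mathbf d}

\begin{document}
\title{Braid relations for involution words in Artin monoids and Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg found a short list of relations spanning the involution words of any twisted involution in a finite or affine Coxeter group, and Hansson and Hultman proved that this list suffices in every Coxeter group. Twisted involutions are the square-free palindromes in the corresponding Artin monoid. We remove the square-free hypothesis, and give an explicit finite set of relations that spans and preserves the involution words of every palindrome in every Artin monoid. The relations still have rank at most four, and none of the initial ones can be omitted. Using the recent solution of the $K(\pi,1)$ conjecture, we show that the same relations also determine the palindromes of every Artin group.
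\end{abstract}

\section{Introduction}

Fix a Coxeter system $(W,S)$ with $S$ finite, and an automorphism $*$ of $W$ with $S^*=S$ whose square is the identity. Write $m(s,t)$ for the order of $st$ and $\circ$ for the Demazure product. An \emph{involution word} for an element $w$ of $\I_*=\{w\in W: w^*=w^{-1}\}$ is a shortest sequence $(s_1,\dots,s_n)$ in $S$ with $w=s_n^*\circ\cdots\circ s_1^*\circ s_1\circ\cdots\circ s_n$. The set $\iR_*(w)$ of these words is closed under braid relations, but is seldom a single braid class.

After work of Hu and Zhang \cite{HZ} and of Hamaker, Marberg, and Pawlowski \cite{HMP}, Marberg \cite[Theorem 1.4]{M1} identified the missing relations in all finite and affine types. They change only a prefix of a word. Hansson and Hultman then removed the restriction on the type.

\begin{theorem}[Marberg \cite{M1}; Hansson and Hultman \cite{HH}]\label{hh-thm}
Each set $\iR_*(w)$ is an equivalence class for the braid relations, the half-braid relations attached to $*$-stable finite dihedral parabolic subgroups, and one exceptional relation for each twisted parabolic subsystem of type ${}^2A_3$, $B_3$, $H_3$, or $D_4$.
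\end{theorem}

This theorem, and its variants for primed words and Hecke words in \cite{M2}, concern elements of $W$. We show that it is the square-free case of a theorem about arbitrary positive braids.

Let $A$ be the Artin group of $(W,S)$ and $A^+\subset A$ the Artin monoid. Their generators are again written $s\in S$. Let $x\mapsto x^\dagger$ be the anti-automorphism of $A$ with $s^\dagger=s^*$, and put
\[
\cP=\{x\in A: x^\dagger=x\}\qquad\text{and}\qquad \cP^+=\cP\cap A^+.
\]
We call the elements of $\cP$ \emph{palindromes}. The usual lift $w\mapsto\tilde w$ from $W$ to $A^+$ identifies $\I_*$ with the square-free elements of $\cP^+$. Say that $s\in S$ is a \emph{commutation} for $x\in\cP$ if $s^*x=xs$. Introduce a barred letter $\bar s$ for each $s\in S$, and define
\[
x\cdot g=g^\dagger xg\quad\text{for $g\in A$},\qquad\qquad x\cdot\bar s=xs\quad\text{if $s$ is a commutation for $x$}.
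\]
Both are palindromes. We leave $x\cdot \bar s$ undefined when $s$ is not a commutation for $x$.

\begin{definition}
An \emph{involution word} for $x\in\cP^+$ is a sequence $(a_1,\dots,a_n)$ in $S\sqcup\bar S$ such that $(\cdots((1\cdot a_1)\cdot a_2)\cdots)\cdot a_n$ is defined and equal to $x$. We write $\iR(x)$ for the set of these words.
\end{definition}

For $w\in\I_*$, erasing bars is a bijection $\iR(\tilde w)\to\iR_*(w)$; see Proposition~\ref{classical-prop}. On the other hand, every word in $S$, reduced or not, belongs to some $\iR(x)$.

We use two kinds of relations. In each, a dash stands for an arbitrary subword which is the same on both sides. The \emph{singular braid relations} may be applied anywhere in a word. For distinct $s,t\in S$ with $m=m(s,t)<\infty$, let $\bd=(\dots,s,t,s)$ have $m-1$ terms, and let $r\in\{s,t\}$ be the letter for which $(r,\bd)$ is alternating. The relations are
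\begin{itemize}
\item[(B1)] $(\dash,r,\bd,\dash)\sim(\dash,\bd,t,\dash)$,
\item[(B2)] $(\dash,\bar r,\bd,\dash)\sim(\dash,\bd,\bar t,\dash)$,
\item[(B3)] $(\dash,\bar s,\bar t,\dash)\sim(\dash,\bar t,\bar s,\dash)$ if $m=2$,
\item[(B4)] $(\dash,\bar s,s,\dash)\sim(\dash,s,\bar s,\dash)$, for every $s\in S$.
\end{itemize}
These present Corran's positive singular Artin monoid \cite{Corran}. The first three are also the primed braid relations of \cite{M2}.

Call $I\subset S$ \emph{spherical} if $W_I=\langle I\rangle$ is finite, and then let $\Delta_I\in A^+$ be the lift of its longest element. If also $I=I^*$, then $\Delta_I\in\cP^+$, and we define a permutation $\iota_I$ of $I$ by $s^*\Delta_I=\Delta_I\,\iota_I(s)$. Such a set $I$ is a \emph{flipped pair} if $|I|=2$ and $\iota_I\ne\id$. It is a \emph{star} with \emph{center} $c\in I$ if $\iota_I=\id$ and $m(c,t)\ge3$ for all $t\in I-\{c\}$. By the classification of finite Coxeter groups, the stars have the following types:
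\[
A_1,\qquad I_2(m)\ \ (m\ge4\text{ even}),\qquad {}^2I_2(m)\ \ (m\ge 3\text{ odd}),\qquad {}^2A_3,\qquad B_3,\qquad H_3,\qquad D_4.
\]
The superscript indicates that $*$ acts nontrivially. A star has a unique center unless it has two elements, in which case both are centers. The \emph{initial relations} are the following, with one arbitrary choice of words made in each instance.
\begin{itemize}
\item[(I1)] For each flipped pair $I=\{s,t\}$, a relation $(\bu,\dash)\sim(\bv,\dash)$ where $\bu,\bv\in\iR(\Delta_I)$ end in $s$ and $t$.
\item[(I2)] For each star $I$ with $|I|\ge2$, a relation $(\bu,\dash)\sim(\bv,\dash)$ where $\bu,\bv\in\iR(\Delta_I)$ end in $\bar c$ and $\bar t$, for a center $c$ and some $t\neq c$.
\item[(I3)] For each star $I$ and each center $c$, a relation $(\bu,\bar c,\bar c,\dash)\sim(\bu,c,\dash)$ where $(\bu,\bar c)\in\iR(\Delta_I)$.
\end{itemize}
In rank two, (I1) and (I2) are the half-braid relations with bars added. In higher rank, writing $a,b,e$ for the non-central generators, one may take Marberg's exceptional relations:
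\[
\begin{array}{c|l|l}
\text{Type}&\text{word ending in $\bar c$}&\text{other word}\\ \hline
{}^2A_3&(\bar c,a,b,\bar c)&(\bar c,a,c,\bar b)\\
B_3&(\bar a,\bar b,c,a,b,\bar c)&(\bar c,a,b,c,\bar a,\bar b)\\
H_3&(\bar a,\bar b,c,a,b,c,a,b,\bar c)&(\bar c,a,b,c,a,b,c,\bar a,\bar b)\\
D_4&(\bar a,\bar b,\bar e,c,a,b,e,\bar c)&(\bar c,a,b,e,c,\bar a,\bar b,\bar e)
\end{array}
\]
Our main result holds for every twisted Coxeter system $(W,S,*)$.

\begin{theorem}\label{main-thm}
For each $x\in\cP^+$, the set $\iR(x)$ is nonempty and is an equivalence class for the relation generated by (B1)--(B4) and (I1)--(I3). This becomes false if any one initial relation is omitted.
\end{theorem}

\begin{remark}
Relations (B4) and (I3) never apply when $x$ is square-free, so that case of the theorem gives Theorem~\ref{hh-thm}. We do not use Theorem~\ref{hh-thm} in the proof, but we do follow Hansson and Hultman in studying a graph on the possible last letters of a word. Their analysis of this graph rests on an exchange property which fails in $A^+$. For example, in type ${}^2A_2$ the palindrome $stst=ssts$ is right-divisible by $s$, yet has no involution word ending in $s$ or $\bar s$. Our substitute is a lemma of Deloup \cite{Deloup}.
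\end{remark}

\begin{example}
Let $S=\{s,t\}$ with $m(s,t)=3$ and $*=\id$. The initial relations are $(\bar s,t,\dash)\sim(\bar t,s,\dash)$, $(\bar s,\bar s,\dash)\sim(s,\dash)$, and $(\bar t,\bar t,\dash)\sim(t,\dash)$. Some of the involution words for the full twist $\Delta_S^2$ are
\[
(s,t,s)\sim(t,s,t)\sim(\bar t,\bar t,s,t)\sim(\bar t,s,t,\bar s)\sim(\bar s,t,t,\bar s).
\]
\end{example}

Next we drop positivity. A \emph{signed involution word} for $x\in\cP$ is defined in the same way, but may also contain letters $s^{-1}$. It is \emph{tame} if each of its barred letters is applied to an element of $\cP^+$. Let $\approx$ be the equivalence relation generated by (B1)--(B4), (I1)--(I3), and the deletion of subwords $(s,s^{-1})$ and $(s^{-1},s)$.

\begin{theorem}\label{group-thm}
Let $x\in\cP$.
\begin{enumerate}
\item[(a)] The palindrome $x$ has a tame signed involution word, and any two such words are equivalent under $\approx$.
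\item[(b)] Suppose each $s\in S$ has a contractible fixed set in the Deligne complex of $A$. Then the set of all signed involution words for $x$ is an equivalence class for $\approx$. The hypothesis holds if $A$ is of spherical type, of FC type, or two-dimensional.
\end{enumerate}
\end{theorem}

The proof uses the $K(\pi,1)$ conjecture for $A$. This is due to Deligne \cite{Deligne} in finite type, to Paolini and Salvetti \cite{PS} in affine type, and to the recent preprint \cite{OpenAI} in general. Theorem~\ref{main-thm} does not depend on it. We expect that the hypothesis in (b) can be removed, but we do not prove this.

\begin{corollary}\label{main-cor}
Every $x\in\cP$ has the form $g^\dagger\Delta_Ig$ with $g\in A$ and $I=I^*$ spherical. The projection $A\to W$ induces a bijection from the $A$-orbits in $\cP$ to the twisted conjugacy classes in $\I_*$.
\end{corollary}

When $W$ is finite and $*=\id$, the first assertion is due to Deloup \cite{Deloup}, who also gave examples showing that the decomposition is not unique. Theorem~\ref{group-thm}(a) accounts for all equalities between such decompositions.

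Section~\ref{prelim-sect} collects facts about divisibility, Section~\ref{rel-sect} studies the singular braid relations, and Section~\ref{main-sect} proves Theorem~\ref{main-thm}. Section~\ref{red-sect} reduces questions about $A$ to its spherical parabolic subgroups, and Section~\ref{group-sect} proves Theorem~\ref{group-thm}.

\section{Preliminaries}\label{prelim-sect}

The monoid $A^+$ embeds in $A$ \cite{Paris2}. It has an additive length function $\ell$, and all positive expressions for an element involve the same set of generators. Write $\Des(x)=\{s\in S: x\in A^+s\}$. We need these standard facts from \cite{BS}.
\begin{itemize}
\item The square-free elements of $A^+$ are the lifts $\tilde w$. Their factors are square-free, and $\Des(\tilde w)$ is the right descent set of $w$.
\item If every element of $I\subset S$ right-divides $x\in A^+$, then $I$ is spherical and $\Delta_I$ right-divides $x$. The same holds on the left.
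\item If $I$ is spherical then $\Delta_I^\dagger=\Delta_{I^*}$, conjugation by $\Delta_I$ permutes $I$, and each $s\in I$ divides $\Delta_I$ on both sides, with $\Des(\Delta_Is^{-1})=I-\{s\}$.
\end{itemize}

Say that $s,t\in S$ are \emph{linked} in $x\in\cP^+$ if $x\in s^*A^+t$. We allow $s=t$. Applying $\dagger$ shows that this condition is symmetric, and that the generators which left-divide $x$ are those in $\Des(x)^*$. The next lemma records what Deloup's argument in \cite[\S3.1]{Deloup} gives in the twisted setting.

\begin{lemma}\label{cone-lem}
Let $x\in\cP^+$. Either $x=\Delta_I$ for a spherical set $I=I^*$, or some $s\in\Des(x)$ is linked in $x$ to every element of $\Des(x)$, including itself.
\end{lemma}

\begin{proof}
Put $I=\Des(x)$ and write $x=\Delta_{I^*}y$ with $y\in A^+$. If $y=1$ then $I=\Des(\Delta_{I^*})=I^*$. Otherwise choose $s\in\Des(y)$. For each $t\in I$ the generator $t^*$ left-divides $\Delta_{I^*}$, so $x\in t^*A^+s$.
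\end{proof}

\begin{lemma}\label{delta-lem}
Let $I=I^*$ be spherical and $s,t\in I$. The map $\iota_I$ is its own inverse, $s$ and $t$ are linked in $\Delta_I$ if and only if $t\ne\iota_I(s)$, and $s$ is a commutation for $\Delta_I$ if and only if $s=\iota_I(s)$.
\end{lemma}

\begin{proof}
Applying $\dagger$ to $s^*\Delta_I=\Delta_I\iota_I(s)$ gives the first claim. The second holds since $(s^*)^{-1}\Delta_I=\Delta_I\iota_I(s)^{-1}$ has descent set $I-\{\iota_I(s)\}$. The third is immediate.
\end{proof}

Let $E(x)\subset S\sqcup\bar S$ be the set of last letters of the words in $\iR(x)$.

\begin{proposition}\label{last-prop}
If $x\in\cP^+$ then $\iR(x)\ne\varnothing$. Moreover, for $s\in S$:
\begin{enumerate}
\item[(a)] $s\in E(x)$ if and only if $s$ is linked to itself in $x$.
\item[(b)] $\bar s\in E(x)$ if and only if $s\in\Des(x)$ and $s$ is a commutation for $x$.
\end{enumerate}
\end{proposition}

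\begin{proof}
Both conditions are clearly necessary. We prove the rest by induction on $\ell(x)$. If $x=s^*ys$ with $y\in A^+$, then $y^\dagger=y$ by cancellation and $x=y\cdot s$. If $x=ys$ with $y\in A^+$ and $s^*x=xs$, then $s^*y=ys=x=x^\dagger=s^*y^\dagger$, so $y\in\cP^+$ and $x=y\cdot\bar s$. In each case $y$ has an involution word, so (a) and (b) hold. If $x\neq1$, then Lemmas~\ref{cone-lem} and~\ref{delta-lem} show that one of the two cases occurs for some $s$.
\end{proof}

In particular, if $I=I^*$ is spherical then
\begin{equation}\label{E-eq}
E(\Delta_I)=\{s\in I:\iota_I(s)\ne s\}\sqcup\{\bar s: s\in I,\ \iota_I(s)=s\},
\end{equation}
so the words required in (I1)--(I3) exist.

\begin{proposition}\label{classical-prop}
If $w\in\I_*$ then erasing bars is a bijection $\iR(\tilde w)\to\iR_*(w)$.
\end{proposition}

\begin{proof}
Let $y\in\I_*$ and $s\in S$ with $\ell(ys)>\ell(y)$. Then $s^*\circ y\circ s$ equals $ys$ if $s^*y=ys$, and otherwise equals $s^*ys$ and has length $\ell(y)+2$. The words in $\iR_*(w)$ are the sequences of such steps leading from $1$ to $w$ \cite[Lemmas 3.4 and 3.8]{Hultman}. In the first case $\tilde y\cdot\bar s$ is the lift of $ys$, while $\tilde y\cdot s=\tilde yss$ is not square-free. In the second case $\tilde y\cdot\bar s$ is undefined and $\tilde y\cdot s$ is the lift of $s^*ys$. If instead $\ell(ys)<\ell(y)$, then neither letter takes $\tilde y$ to a square-free element. The result follows, since every prefix of a word in $\iR(\tilde w)$ represents a factor of $\tilde w$.
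\end{proof}

\section{Relations}\label{rel-sect}

We first check that our relations are valid.

\begin{lemma}\label{transport-lem}
Let $x\in\cP$, $g\in A$, and $r,t\in S$ with $rg=gt$. Then $r$ is a commutation for $x$ if and only if $t$ is a commutation for $x\cdot g$, and in this case $(x\cdot\bar r)\cdot g=(x\cdot g)\cdot\bar t$.
\end{lemma}

\begin{proof}
We have $g^\dagger r^*=t^*g^\dagger$, so $t^*(x\cdot g)=g^\dagger(r^*x)g$ and $(x\cdot g)t=g^\dagger(xr)g$.
\end{proof}

\begin{proposition}\label{preserve-prop}
The relations (B1)--(B4) and (I1)--(I3) preserve $\iR(x)$ for $x\in\cP^+$. The relation $\approx$ preserves the set of signed involution words of each $x\in\cP$.
\end{proposition}

\begin{proof}
This is clear for (B1), (I1), (I2), and free cancellation. For (B2) and (B4) it follows from Lemma~\ref{transport-lem}. If $m(s,t)=2$, then each of $(y\cdot\bar s)\cdot\bar t$ and $(y\cdot\bar t)\cdot\bar s$ is defined exactly when $s$ and $t$ are both commutations for $y$, and then equals $yst$. This handles (B3). Finally, if $c$ is a commutation for $y$ then it is one for $yc$, and $(y\cdot\bar c)\cdot\bar c=ycc=y\cdot c$. This handles (I3).
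\end{proof}

For $x\in\cP^+$ let $\Gamma(x)$ be the graph on $E(x)$ in which distinct letters are adjacent if they are the last letters of two words in $\iR(x)$ that differ by one singular braid relation.

\begin{lemma}\label{edge-lem}
Let $x\in\cP^+$ and let $s,t\in S$ be distinct.
\begin{enumerate}
\item[(a)] If $s,t\in E(x)$, then they are adjacent if and only if they are linked in $x$.
\item[(b)] If $s,\bar t\in E(x)$, then they are adjacent, by way of (B2).
\item[(c)] If $\bar s,\bar t\in E(x)$, then they are adjacent if and only if $m(s,t)=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In every case $s,t\in\Des(x)$, so $\Delta=\Delta_{\{s,t\}}$ exists and right-divides $x$.

(a) Adjacency means that $x=y\cdot\Delta$ for some $y\in\cP^+$, which makes $s$ and $t$ linked. Conversely, assume they are linked. Each is also linked to itself, so both $xs^{-1}$ and $xt^{-1}$ are left-divisible by $s^*$ and $t^*$, and hence by $\Delta^\dagger$. Thus $(\Delta^\dagger)^{-1}x$ is positive and right-divisible by $s$ and $t$. We get $x=\Delta^\dagger y\Delta$ with $y\in A^+$, and $y^\dagger=y$ by cancellation.

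(b) Let $r$ and $\bd$ be as in (B2), and let $d\in A^+$ be the product of $\bd$. Then $d\in A^+s$ and $\Delta=rd=dt$. Write $x=p\Delta$ with $p\in A^+$. Since $\Delta t=r\Delta$, the identity $t^*x=xt$ gives $t^*p=pr$. Hence
\[
x=qd\qquad\text{where}\qquad q=pr=t^*p.
\]
It follows that $xs^{-1}$ is left-divisible by $t^*$. It is left-divisible by $s^*$ since $s\in E(x)$, and therefore by $\Delta^\dagger=d^\dagger r^*$. In particular $x\in d^\dagger A^+s$. Applying $\dagger$ gives $x\in s^*A^+d$, so $s^*$ left-divides $q$. As $t^*$ also left-divides $q$, we can write $q=d^\dagger r^*y$ with $y\in A^+$.

Now $x=d^\dagger zd$ for $z=r^*y$, so $z\in\cP^+$ and $r\in\Des(z)$. By Lemma~\ref{transport-lem}, $r$ is a commutation for $z$. Proposition~\ref{last-prop} provides a word $(\bu,\bar r)\in\iR(z)$, and then $(\bu,\bar r,\bd)\sim(\bu,\bd,\bar t)$ are in $\iR(x)$.

(c) Only (B3) can join two barred letters, so $m(s,t)=2$ is necessary. If it holds, write $x=y\cdot\bar s$ with $y\in\cP^+$. Then $t\in\Des(y)$, as $\Delta=ts$ right-divides $x$. Also $t^*ys=yst=yts$, so $t$ is a commutation for $y$. Hence $\bar t\in E(y)$, and $\iR(x)$ contains a word $(\bu,\bar t,\bar s)$.
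\end{proof}

\section{Proof of Theorem~\ref{main-thm}}\label{main-sect}

Two propositions determine the components of every graph $\Gamma(x)$. The first corresponds to \cite[\S3.2]{HH}.

\begin{proposition}\label{delta-prop}
Let $I=I^*$ be spherical and nonempty. Then $\Gamma(\Delta_I)$ is connected unless $I$ is a flipped pair or a star with $|I|\ge2$. In those cases it has two components, each containing the last letter of one of the two words in (I1) or (I2).
\end{proposition}

\begin{proof}
Identify $E(\Delta_I)$ with $I$ by \eqref{E-eq}, and let $G$ be the complement of $\Gamma(\Delta_I)$. By Lemmas~\ref{delta-lem} and~\ref{edge-lem}, $G$ is the disjoint union of the edges $\{s,\iota_I(s)\}$ with $s\ne\iota_I(s)$ and the Coxeter diagram of the fixed points of $\iota_I$. As $W_I$ is finite, $G$ is a forest.

The graph $\Gamma(\Delta_I)$ is disconnected exactly when $G$ has a spanning complete bipartite subgraph with both parts nonempty. For a forest, this means that $G$ is itself $K_{1,k}$ for some $k\geq1$. This happens exactly when $I$ is a flipped pair or a star with $|I|\ge2$. The complement of $K_{1,k}$ consists of an isolated center and a complete graph on the $k$ leaves.
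\end{proof}

\begin{proposition}\label{other-prop}
Suppose $x\in\cP^+$ is not of the form $\Delta_J$. Then $\Gamma(x)$ is connected unless $x=\Delta_Ic$ for a star $I$ with center $c$. In that case it has two components, one containing $\bar c$ and the other containing $c$.
\end{proposition}

\begin{proof}
Choose $s$ as in Lemma~\ref{cone-lem}. Then $s\in E(x)$, and by Lemma~\ref{edge-lem} it is adjacent to every other vertex except possibly $\bar s$. So $\Gamma(x)$ is connected unless $\bar s$ is an isolated vertex, in which case there are two components.

Assume $\bar s$ is an isolated vertex. Write $x=s^*ys$ with $y\in\cP^+$. Since $s$ is a commutation for $x$, it is one for $y$. Hence $z=ys$ is a palindrome with $\bar s\in E(z)$ and $x=z\cdot\bar s$. We exclude three possibilities, each of which would give $\bar s$ a neighbor in $\Gamma(x)$.
\begin{enumerate}
\item[(1)] If $s\in E(z)$, then $\iR(x)$ contains words $(\bu,s,\bar s)\sim(\bu,\bar s,s)$.
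\item[(2)] If $t\in E(z)$ for some $t\in S-\{s\}$, then by Lemma~\ref{edge-lem}(b) some word in $\iR(z)$ ends with the alternating word $(\dots,t,s,t)$ of length $m(s,t)-1$. After appending $\bar s$, we can apply (B2) to change the last letter to $t$.
\item[(3)] If $\bar t\in E(z)$ and $m(s,t)=2$, then $\iR(x)$ contains words $(\bu,\bar t,\bar s)\sim(\bu,\bar s,\bar t)$.
\end{enumerate}
By (1) and (2), every letter in $E(z)$ is barred. Lemma~\ref{cone-lem} and \eqref{E-eq} then give $z=\Delta_I$ with $\iota_I=\id$ and $s\in I$. By (3), $I$ is a star with center $s$, and $x=\Delta_Is$.

Conversely, let $x=\Delta_Ic$ for a star $I$ with center $c$. Then $x$ is not square-free, and $\bar c\in E(x)$. By \eqref{E-eq}, every word in $\iR(x)$ ending in $\bar c$ ends in $(\bar t,\bar c)$, where $t=c$ or $m(c,t)\ge3$. No singular braid relation changes the last letter of such a word. So $\bar c$ is isolated, which forces $s=c$.
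\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
By Propositions~\ref{last-prop} and~\ref{preserve-prop}, $\iR(x)$ is a nonempty union of equivalence classes. We show that it is a single class by induction on $\ell(x)$, the case $x=1$ being trivial.

Suppose two words in $\iR(x)$ have the same last letter. Deleting it leaves two involution words for one shorter palindrome, and these are equivalent by induction. Equivalence survives appending a letter, so the original words are equivalent. It follows that two words are equivalent whenever their last letters lie in the same component of $\Gamma(x)$. If $\Gamma(x)$ is disconnected, then by Propositions~\ref{delta-prop} and~\ref{other-prop} it has two components, and an initial relation joins them.

For the last assertion, consider one initial relation, and let $x$ be the palindrome represented by its two prefixes. Thus $x=\Delta_I$ or $x=\Delta_Ic$, and distinct initial relations give distinct elements $x$. Any other initial relation that applies to a word in $\iR(x)$ therefore acts on a proper prefix and keeps the last letter. A singular braid relation keeps the last letter in its component of $\Gamma(x)$. So without the given relation, $\iR(x)$ contains at least two classes.
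\end{proof}

\section{Reductions}\label{red-sect}

Let $A_I$ and $A_I^+$ be the subgroup and submonoid of $A$ generated by $I\subset S$. By van der Lek \cite{vdL}, $A_I$ is the Artin group of $(W_I,I)$, and $gA_I\subset hA_J$ holds if and only if $I\subset J$ and $h^{-1}g\in A_J$. If $I$ is spherical, then $\Delta_I^2$ is central in $A_I$, and any element of $A_I$ lies in $A_I^+$ after multiplication by a large power of $\Delta_I^2$ \cite{BS}.

Write $\equiv$ for the congruence on signed words generated by (B1)--(B4) and free cancellation. It is finer than $\approx$, and both relations survive appending a letter. Unbarred words with the same product $g\in A$ are congruent, so we write $g$ for any one of them. A word is \emph{over $I$} if all its letters are $s$, $s^{-1}$, or $\bar s$ with $s\in I$. The following property of singular Artin monoids is known (compare \cite{Corran}); we include the short proof.

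\begin{lemma}\label{ribbon-lem}
Let $r,t\in S$ and $g\in A$ satisfy $rg=gt$. Suppose that $g\in A^+$, or that $r,t\in I$ and $g\in A_I$ for a spherical set $I$. Then $(\bar r,g)\equiv(g,\bar t)$.
\end{lemma}

\begin{proof}
For $g\in A^+$ we use induction on $\ell(g)$. The case $g=1$ is clear, so let $q\in S$ left-divide $g$. If $q=r$, put $d=r'=r$. Otherwise $\Delta_{\{q,r\}}$ left-divides $rg=gt$, and we define $d\in A^+$ and $r'\in\{q,r\}$ by $\Delta_{\{q,r\}}=rd=dr'$. In both cases $g=dh$ with $h\in A^+$ and $r'h=ht$, and $(\bar r,d)\equiv(d,\bar r')$ by (B4) or (B2). Now apply the inductive hypothesis to $h$.

In the spherical case, choose $k\geq 0$ with $g\Delta_I^{2k}\in A_I^+$. By the positive case, $(\bar r,g,\Delta_I^{2k})\equiv(g,\Delta_I^{2k},\bar t)\equiv(g,\bar t,\Delta_I^{2k})$. Append $\Delta_I^{-2k}$ to finish.
\end{proof}

\begin{proposition}\label{sph-prop}
Let $I=I^*$ be spherical and $y\in\cP\cap A_I$. Then $y\cdot g\in\cP^+$ for some $g\in A_I$. There is a signed involution word for $y$ over $I$, and any two such words are equivalent under $\approx$.
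\end{proposition}

\begin{proof}
Put $\delta=\Delta_I^2=\delta^\dagger$. For large $k$ we have $y\cdot\delta^k=y\delta^{2k}\in A_I^+$. Any involution word for this element is over $I$, and appending $\delta^{-k}$ to it gives a word for $y$.

Let $\bu$ and $\bv$ be signed involution words for $y$ over $I$, each with at most $k$ inverse letters. By Lemma~\ref{ribbon-lem}, $\delta$ commutes modulo $\equiv$ with every word over $I$. Also $\delta s^{-1}\in A^+$ for $s\in I$. Hence $(\bu,\delta^k)\equiv\bu'$ and $(\bv,\delta^k)\equiv\bv'$ for some words $\bu',\bv'$ without inverse letters. Both lie in $\iR(y\cdot\delta^k)$ by Proposition~\ref{preserve-prop}, so $\bu'\approx\bv'$ by Theorem~\ref{main-thm}. Appending $\delta^{-k}$ gives $\bu\approx\bv$.
\end{proof}

Let $\cD$ be the set of cosets $gA_I$ with $g\in A$ and $I$ spherical, ordered by inclusion. Its order complex is the \emph{Deligne complex}, which has dimension at most $|S|$. We attribute topological properties to a poset through its order complex, and quote two results.

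\begin{theorem}[\cite{CD,OpenAI}]\label{kpi-thm}
The poset $\cD$ is contractible.
\end{theorem}

In detail, Charney and Davis \cite{CD} showed that this is equivalent to the $K(\pi,1)$ conjecture for $A$, that is, to the asphericity of its Salvetti complex. The latter is proved for every finite set $S$ in \cite{OpenAI}.

\begin{theorem}[Smith; see {\cite[Theorem VII.10.5]{Brown}}]\label{smith-thm}
Let $\sigma$ be an automorphism of a contractible finite-dimensional poset with $\sigma^2=\id$. Then the subposet fixed by $\sigma$ has the mod $2$ homology of a point. In particular, it is nonempty and connected.
\end{theorem}

Fixed sets in $\cD$ were used to study graph automorphisms by Crisp \cite{Crisp}, and to study automorphisms involving the inversion $s\mapsto s^{-1}$, in large type, by Jones and Vaskou \cite{JV}. Here we attach to each $x\in\cP$ the automorphism
\[
\sigma_x:\cD\to\cD,\qquad gA_I\mapsto x^{-1}(g^\dagger)^{-1}A_{I^*}.
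\]
Since $x^\dagger=x$, we have $\sigma_x^2=\id$. The fixed subposet is
\[
F(x)=\{gA_I\in\cD: I=I^*\text{ and }x\cdot g\in A_I\},
\]
and it is nonempty and connected by Theorems~\ref{kpi-thm} and~\ref{smith-thm}.

\begin{proposition}\label{class-prop}
Let $x\in\cP$. Choose $g$ and $I$ with $gA_I\in F(x)$, and a signed involution word $\bu$ for $x\cdot g$ over $I$. The $\approx$-class $\langle x\rangle$ of $(\bu,g^{-1})$ does not depend on these choices. If $\bv\in\langle x\rangle$ and $h\in A$, then $(\bv,h)\in\langle x\cdot h\rangle$.
\end{proposition}

\begin{proof}
The class does not depend on $\bu$, by Proposition~\ref{sph-prop}. If we replace $g$ by $ga$ with $a\in A_I$, then we may replace $\bu$ by $(\bu,a)$, and the class is unchanged. So it depends only on the coset. If $gA_I\subset gA_J$ are both in $F(x)$, then the same $g$ and $\bu$ serve for both. As $F(x)$ is connected, the class is the same for all cosets. For the last claim, compute $\langle x\cdot h\rangle$ using $h^{-1}gA_I\in F(x\cdot h)$ and the same word $\bu$.
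\end{proof}

\section{Proof of Theorem~\ref{group-thm}}\label{group-sect}

The empty word lies in $\langle1\rangle$. By Proposition~\ref{class-prop} and induction on the number of letters, a signed involution word for $x$ lies in $\langle x\rangle$ provided that
\begin{equation}\label{bar-eq}
\bv\in\langle y\rangle\quad\Longrightarrow\quad(\bv,\bar s)\in\langle ys\rangle
\end{equation}
holds at each of its barred steps $y\mapsto y\cdot\bar s$. Since $\langle y\rangle$ is a single class, it is enough to check \eqref{bar-eq} for one word $\bv\in\langle y\rangle$.

\begin{proof}[Proof of Theorem~\ref{group-thm}(a)]
Repeated use of Lemma~\ref{cone-lem} writes any $y\in\cP^+$ as $\Delta_I\cdot g$ with $g\in A^+$ and $I=I^*$ spherical. If $x\in\cP$, then its $A$-orbit meets $\cP^+$, by Proposition~\ref{sph-prop} and because $F(x)\neq\varnothing$. Hence $x=\Delta_I\cdot g$ for some such $I$ and some $g\in A$. For $\bu\in\iR(\Delta_I)$, the word $(\bu,g)$ is then a tame word for $x$.

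Now let $y=\Delta_I\cdot g$ with $g\in A^+$, and let $\bu\in\iR(\Delta_I)$. As $A_I\in F(\Delta_I)$ and $\bu$ is over $I$, we have $\bu\in\langle\Delta_I\rangle$. So $(\bu,g)$ lies in both $\iR(y)$ and $\langle y\rangle$, and Theorem~\ref{main-thm} gives $\iR(y)\subset\langle y\rangle$. This holds for all $y\in\cP^+$, and therefore so does \eqref{bar-eq}. We conclude that every tame word for $x$ lies in $\langle x\rangle$.
\end{proof}

For $s\in S$, let $\cD^s=\{gA_I\in\cD: g^{-1}sg\in A_I\}$ be the subposet fixed by $s$. Call one of its elements \emph{good} if it can be written as $gA_I$ with $t=g^{-1}sg\in I$ and $(\bar s,g)\equiv(g,\bar t)$. The next proof is a rank one case of the ribbon arguments of Paris \cite{Paris1} and Godelle \cite{Godelle}.

\begin{lemma}\label{good-lem}
If $\cD^s$ is connected, then all of its elements are good.
\end{lemma}

\begin{proof}
The coset $A_{\{s\}}$ is good, and a coset containing a good coset is good. It remains to go down. Let $gA_J$ be good, with $g$ and $t\in J$ as in the definition. Suppose $gaA_I\in\cD^s$ with $a\in A_J$ and $I\subset J$, so that $a^{-1}ta\in A_I$.

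For large $k$ write $a\Delta_J^{2k}=a_0b$, where $b\in A_I^+$, $a_0\in A_J^+$, and $\Des(a_0)\cap I=\varnothing$. Replacing $a$ by $ab^{-1}$, we may assume $b=1$. Then $h=a^{-1}ta=a_0^{-1}(ta_0)$ lies in $A_I$.

Each element of a spherical Artin group is uniquely a fraction $p^{-1}q$ in which $p$ and $q$ are positive and have no nontrivial common left divisor \cite[Theorem 2.6]{Charney}. The fraction for $h$ in $A_I$ is also its fraction in $A_J$, so it arises by cancelling common left divisors from $a_0$ and $ta_0$. Thus $p\in A_I^+$ right-divides $a_0$, which forces $p=1$. So $h=q\in A_I^+$ has length one, that is, $h\in I$. Lemma~\ref{ribbon-lem} now gives $(\bar s,g,a)\equiv(g,\bar t,a)\equiv(g,a,\bar h)$, so $gaA_I$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{group-thm}(b)]
By Proposition~\ref{preserve-prop}, it suffices to prove \eqref{bar-eq} whenever $s$ is a commutation for $y\in\cP$. In that case $\sigma_y(sC)=s^{-1}\sigma_y(C)$ for all $C\in\cD$, so $\sigma_y$ preserves the contractible poset $\cD^s$. By Theorem~\ref{smith-thm} some coset lies in both $\cD^s$ and $F(y)$. By Lemma~\ref{good-lem} we can write it as $gA_I$ with $t=g^{-1}sg\in I$ and $(\bar s,g)\equiv(g,\bar t)$.

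Let $\bu$ be a signed involution word for $y\cdot g$ over $I$. By Lemma~\ref{transport-lem}, $(\bu,\bar t)$ is a signed involution word for $(ys)\cdot g$ over $I$. Hence $gA_I\in F(ys)$ and
\[
(\bu,g^{-1},\bar s)\equiv(\bu,\bar t,g^{-1})\in\langle ys\rangle.
\]
As $(\bu,g^{-1})\in\langle y\rangle$, this proves \eqref{bar-eq}.

If $A$ is of FC type, which includes spherical type, or is two-dimensional, then the Deligne complex has an $A$-invariant CAT(0) metric \cite{CD}. The fixed set of $s$ is then nonempty and convex, so it is contractible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-cor}]
The first assertion was shown in the proof of Theorem~\ref{group-thm}(a). In particular, every orbit in $\cP$ contains a lift $\tilde w$ with $w\in\I_*$. The projection sends orbits onto twisted conjugacy classes, and every class arises. For injectivity, let $w\in\I_*$ and $s\in S$. Either $s^*ws=w$, or $\ell(s^*ws)=\ell(w)\pm2$ \cite[Lemma 3.4]{Hultman}, and in the latter case $s^*ws$ lifts to $\tilde w\cdot s^{\pm1}$. So the lifts of all elements in one twisted conjugacy class lie in one orbit.
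\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} E. Brieskorn and K. Saito, Artin-Gruppen und Coxeter-Gruppen, \emph{Invent. Math.} 17 (1972), 245--271.

\bibitem{Brown} K. S. Brown, \emph{Cohomology of Groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Charney} R. Charney, Geodesic automation and growth functions for Artin groups of finite type, \emph{Math. Ann.} 301 (1995), 307--324.

\bibitem{CD} R. Charney and M. W. Davis, The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups, \emph{J. Amer. Math. Soc.} 8 (1995), 597--627.

\bibitem{Corran} R. Corran, A normal form for a class of monoids including the singular braid monoids, \emph{J. Algebra} 223 (2000), 256--282.

\bibitem{Crisp} J. Crisp, Symmetrical subgroups of Artin groups, \emph{Adv. Math.} 152 (2000), 159--177.

\bibitem{Deligne} P. Deligne, Les immeubles des groupes de tresses g\'en\'eralis\'es, \emph{Invent. Math.} 17 (1972), 273--302.

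\bibitem{Deloup} F. Deloup, Palindromes and orderings in Artin groups, arXiv:math/0410275.

\bibitem{Godelle} E. Godelle, Normalisateur et groupe d'Artin de type sph\'erique, \emph{J. Algebra} 269 (2003), 263--274.

\bibitem{HMP} Z. Hamaker, E. Marberg, and B. Pawlowski, Involution words II: braid relations and atomic structures, \emph{J. Algebraic Combin.} 45 (2017), 701--743.

\bibitem{HH} M. Hansson and A. Hultman, A word property for twisted involutions in Coxeter groups, \emph{J. Combin. Theory Ser. A} 161 (2019), 220--235.

\bibitem{HZ} J. Hu and J. Zhang, On involutions in symmetric groups and a conjecture of Lusztig, \emph{Adv. Math.} 287 (2016), 1--30.

\bibitem{Hultman} A. Hultman, The combinatorics of twisted involutions in Coxeter groups, \emph{Trans. Amer. Math. Soc.} 359 (2007), 2787--2798.

\bibitem{JV} O. Jones and N. Vaskou, Fixed subgroups in Artin groups, arXiv:2407.11839.

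\bibitem{vdL} H. van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

\bibitem{M1} E. Marberg, Braid relations for involution words in affine Coxeter groups, arXiv:1703.10437.

\bibitem{M2} E. Marberg, Extending a word property for twisted Coxeter systems, arXiv:2108.12020.

\bibitem{OpenAI} OpenAI, Harmonic heights and the Artin $K(\pi,1)$ conjecture, preprint (September 2026), \texttt{github.com/openai/math}.

\bibitem{PS} G. Paolini and M. Salvetti, Proof of the $K(\pi,1)$ conjecture for affine Artin groups, \emph{Invent. Math.} 224 (2021), 487--572.

\bibitem{Paris1} L. Paris, Parabolic subgroups of Artin groups, \emph{J. Algebra} 196 (1997), 369--399.

\bibitem{Paris2} L. Paris, Artin monoids inject in their groups, \emph{Comment. Math. Helv.} 77 (2002), 609--637.

\end{thebibliography}

\end{document}
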